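\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}

\title{\bf Ramsey numbers of generalized fans and books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(G)$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ has a monochromatic $G$. Fans and books are obtained by joining a clique to a matching and to an independent set. We find the asymptotic Ramsey numbers of two large families of such joins. First, if $H$ has $h$ vertices, chromatic surplus $\sigma$ and chromatic number $s\ge s_0$, where $s_0$ is an absolute constant, then
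\[
r(K_1+nH)=\tfrac12\Big((s+1)h+\sqrt{(s-1)^2h^2+4s\sigma^2}+o(1)\Big)n .
\]
For $H=K_2$ this expression is the constant $3+\sqrt3$ recently established for fans. Second, $r(K_k+G)=(2^k+o(1))n$ for every $n$-vertex graph $G$ of maximum degree at most $\Delta$, provided $k\ge C\Delta^6$. This extends Conlon's theorem on books to all graphs of bounded degree. When $G$ consists of disjoint copies of $H$, the threshold for $k$ is $(1+o(1))\log_2\chi(H)$.
\end{abstract}

\noindent{\bf Keywords:} Ramsey numbers; fans; books; fractional tilings.

\section{Introduction}

For graphs $G_1,G_2$, let $r(G_1,G_2)$ be the least $N$ such that every red-blue coloring of $E(K_N)$ contains a red $G_1$ or a blue $G_2$, and put $r(G)=r(G,G)$. We write $nH$ for $n$ disjoint copies of $H$ and $G_1+G_2$ for the join of $G_1$ and $G_2$. Thus $K_k+nH$ consists of $n$ copies of $K_k+H$ glued along a clique, called the \emph{spine}.

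The growth of $r(K_k+nH)$ is known in three cases. For $k=0$, Burr, Erd\H{o}s and Spencer \cite{BES} proved that $r(nH)=(2|H|-\alpha(H))n+O_H(1)$ if $H$ has no isolated vertex. For $H=K_1$ we get the \emph{book} $B_n^{(k)}$. Here Conlon \cite{Conlon} proved that $r(B_n^{(k)})=(2^k+o(1))n$, so the lower bound obtained from a random coloring in \cite{EFRS,Thomason} is asymptotically tight; see also Conlon, Fox and Wigderson \cite{CFW}. For $k=1$ and $H=K_2$ we get the \emph{fan} $F_n$. Chen, Yu and Zhao \cite{CYZ} compared fans with the other two families and showed that $9n/2-5\le r(F_n)\le 11n/2+6$. Dvo\v{r}\'ak and Metrebian \cite{DM} lowered the upper bound to $31n/6+15$, and DeBiasio and Wimbish \cite{DW} proved that $(3+\sqrt3)n-8<r(F_n)\le(5+o(1))n$. Finally, Mi and Wang \cite{MW} showed that $r(F_n)=(3+\sqrt3+o(1))n$.

These three answers look unrelated, and it is natural to ask what happens for general $k$ and $H$. The earlier work that we know on \emph{generalized fans} $K_1+nH$ and \emph{generalized books} $K_k+nH$ concerns off-diagonal numbers, see for example \cite{LR,MW2}. We determine the diagonal numbers at both ends of the range of $k$.

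The \emph{chromatic surplus} $\sigma(H)$ is the smallest size of a color class in a proper $\chi(H)$-coloring of $H$. With $h=|H|$, $s=\chi(H)$ and $\sigma=\sigma(H)$, let
\[
c(H):=\frac{(s+1)h+\sqrt{(s-1)^2h^2+4s\sigma^2}}{2}.
\]

\begin{theorem}\label{thm:fan}
Every graph $H$ with an edge satisfies $r(K_1+nH)\ge(c(H)-o(1))n$. There is an absolute constant $s_0$ such that, if $\chi(H)\ge s_0$, then
\[
r(K_1+nH)=(c(H)+o(1))n .
\]
\end{theorem}

Note that $c(K_1)=2$ and $c(K_2)=3+\sqrt3$ are the constants for stars and fans. We expect equality for every $H$, but our proof of the upper bound needs $\chi(H)$ to be large.

Our second theorem says that, once the spine is large enough, the random coloring is asymptotically optimal whatever bounded-degree graph is joined to it.

\begin{theorem}\label{thm:book}
There is an absolute constant $C$ for which the following hold.
\begin{itemize}
\item[(i)] If $\Delta\ge1$ and $k\ge C\Delta^6$, then every $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies
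\[
r(K_k+G)=(2^k+o(1))n,
\]
where the $o(1)$ term depends only on $n$ and $k$.
\item[(ii)] If $H$ has an edge and $2^k\ge 6k\chi(H)$, then $r(K_k+nH)=(2^k+o(1))|H|n$. This formula fails if $2^k<k+\chi(H)-1$.
\end{itemize}
\end{theorem}

Part (i) applies to cycles, grids and expanders alike, and Conlon's theorem is the edgeless case. The spine must have size at least linear in $\Delta$, since Graham, R\"odl and Ruci\'nski \cite{GRR} found graphs of maximum degree $\Delta$ with $r(G)\ge2^{c\Delta}n$. Bounded degree cannot be replaced by bounded degeneracy, since $K_k+K_{1,n}=B_n^{(k+1)}$. Part (ii) places the transition for $K_k+nH$ at $k=(1+o(1))\log_2\chi(H)$ as $\chi(H)\to\infty$.

For $K_k+nH$ we reduce the problem to one about \emph{templates}. Roughly, a template is a weighted reduced graph of a coloring. It is \emph{$(k,H)$-free} if no monochromatic $k$-clique has a fractional $H$-tiling of its own color and of mass more than $1$ in its neighborhood; Section~\ref{sec:pre} has the precise definitions. The upper bounds then come from two lemmas.

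\begin{lemma}\label{lem:fan}
If $\chi(H)\ge s_0$, then every $(1,H)$-free template has mass at most $c(H)/|H|$.
\end{lemma}

\begin{lemma}\label{lem:book}
If $H$ has an edge and $2^k\ge6k\chi(H)$, then every $(k,H)$-free template has mass at most $2^k$.
\end{lemma}

Our tiles are those of Koml\'os \cite{Komlos}, and we study them through dual covers, as do Hladk\'y, Hu and Piguet \cite{HHP}. Covers take the place of the matching theorems used for fans in \cite{CYZ,MW}. Both parts of Theorem~\ref{thm:book} start from the configuration of $k$ clusters used in \cite{Conlon,CFW}. The new step is to flatten the resulting neighborhood so that it can be filled almost completely, without losing anything in the leading constant.

Section~\ref{sec:pre} collects notation and tools. Lemmas~\ref{lem:fan} and~\ref{lem:book} are proved in Section~\ref{sec:lem}, and the theorems in Section~\ref{sec:thm}. Section~\ref{sec:last} lists some open problems.

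\section{Notation and preliminaries}\label{sec:pre}

We write $[t]=\{1,\dots,t\}$ and $a_+=\max\{a,0\}$. Constants in $O(\cdot)$ are absolute, and $\log$ is the natural logarithm. The \emph{density} $d(X,Y)$ is the proportion of pairs in $X\times Y$ that are edges. The pair $(X,Y)$ is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\le\eps$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We allow $X=Y$. Every statement about red has a blue counterpart, which we use freely.

\begin{theorem}[{\cite[Lemma 2.1]{CFW}}]\label{thm:reg}
For every $\eps>0$ and $t_0$ there is $t_1$ such that every sufficiently large graph has an equitable partition $V_1,\dots,V_t$ with $t_0\le t\le t_1$ in which each $(V_i,V_i)$ is $\eps$-regular and, for each $i$, at most $\eps t$ of the pairs $(V_i,V_j)$ are not $\eps$-regular.
\end{theorem}

\begin{theorem}[Sauer and Spencer \cite{SS}]\label{thm:SS}
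If two $n$-vertex graphs have maximum degrees $\Delta_1,\Delta_2$ with $2\Delta_1\Delta_2<n$, then each embeds in the complement of the other.
\end{theorem}

\begin{lemma}[{\cite[Lemma 8]{Conlon}, see also \cite{CFW}}]\label{lem:ineq}
For $a_1,\dots,a_k\in[0,1]$ we have $\prod_i(1-a_i)+\frac1k\sum_ia_i^k\ge2^{1-k}$.
\end{lemma}

The next lemma follows by the method of \cite{GRR}.

\begin{lemma}\label{lem:off}
If $G$ has $n$ vertices and maximum degree at most $\Delta$, where $n\ge k>\Delta\ge1$, then $r(G,K_k+G)\le\exp(O(\Delta\log^2k))\,n$.
\end{lemma}

\begin{proof}
Let $\delta=1/(100k)$ and $\alpha=\delta^\Delta/(2(\Delta+1)^2)$, and consider a coloring with no red $G$. Every set of $m\ge n/\alpha$ vertices contains disjoint sets $X,Y$ of size at least $\alpha m$ with red density less than $\delta$. Otherwise, split it into $\Delta+1$ nearly equal parts, one for each class of a proper coloring of $G$. Embed $G$ greedily, so that a vertex with $j$ embedded neighbors keeps a $\delta^j$ fraction of its part as candidates. This succeeds: each vertex has at least $(\Delta+1)\alpha m$ candidates, of which at most $\Delta\alpha m$ are unsuitable for its neighbors and fewer than $n\le\alpha m$ are occupied.

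We claim that any $(2/\alpha)^\ell n$ or more vertices include $2^\ell n$ vertices of red density at most $2^{-\ell}+4\delta$. This is trivial for $\ell=0$. For $\ell\ge1$ take $X,Y$ as above. Half of the vertices of $X$ have at most $2\delta|Y|$ red neighbors in $Y$, and induction gives a set $U$ among them. Half of the vertices of $Y$ have at most $4\delta|U|$ red neighbors in $U$, and induction gives a set $U'$ among them. Then $U\cup U'$ is as claimed.

For $\ell=\lceil\log_2(1/\delta)\rceil$ we obtain a set $W$ with $|W|\ge8n$, half of whose vertices have at most $10\delta|W|$ red neighbors in $W$. A blue $K_k+G$ can be found greedily among these vertices, spine first, because each vertex has at most $2k$ earlier neighbors.
\end{proof}

We also need an almost spanning form of the blow-up lemma in which $\eps$ does not depend on the number of clusters. We include the proof, which is the random greedy argument of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}.

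\begin{lemma}\label{lem:emb}
For all $\Delta\ge1$ and $\delta\in(0,1)$ there is $\eps>0$ such that the following holds for every $t$ and all sufficiently large $m$. Let $U_1,\dots,U_t$ be disjoint sets of at most $m$ vertices in a graph $\Gamma$. Let $G$ have maximum degree at most $\Delta$, and let $\phi:V(G)\to[t]$ satisfy $|\phi^{-1}(i)|\le(|U_i|-\delta m)_+$ for all $i$. Suppose that for each edge $vw$ of $G$, any two subsets of $U_{\phi(v)}$ and $U_{\phi(w)}$ of size at least $\eps m$ have density at least $\delta/2$. Then $\Gamma[\bigcup_iU_i]$ contains $G$.
\end{lemma}

\begin{proof}
Let $d=\delta/2$ and $\xi=d^\Delta\delta/10$. For each $i$ in the image of $\phi$, fix a \emph{reserve} $U_i'\subseteq U_i$ of size $\lceil0.4\delta m\rceil$. We embed the vertices of $G$ one at a time. Let $C(v)$ be the current set of vertices of $U_{\phi(v)}$ adjacent to the images of all embedded neighbors of $v$. For $F\subseteq U_{\phi(v)}$, a possible image of a neighbor $w$ of $v$ \emph{spoils} $(v,F)$ if $|C(v)\cap F|\ge\eps m$ and it is adjacent to less than a $d$ fraction of $C(v)\cap F$. Fewer than $\eps m$ vertices of $U_{\phi(w)}$ spoil a given pair.

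A vertex of $C(w)$ is \emph{allowed} for $w$ if it is unused and spoils no pair $(v,U'_{\phi(v)})$ with $v$ an unembedded neighbor of $w$. If at least $\xi m$ allowed vertices lie outside the reserve, map $w$ to a random one of them. Otherwise map $w$ to a random allowed vertex of the reserve. We stop and fail when some reserve has received $\xi m$ vertices. Until then $|C(w)\cap U'_{\phi(w)}|\ge4\xi m$, so every image is uniform in a set of at least $\xi m$ vertices.

Suppose we fail at $U_i$, and let $F$ be the set of unused vertices of $U_i\setminus U_i'$ at that time. Then $d^\Delta|F|\ge5\xi m$. For each $v$ placed in $U_i'$, some neighbor of $v$ must have spoiled $(v,F)$, since otherwise $v$ would have been placed outside the reserve. So at least $\xi m/\Delta$ of the at most $\Delta m$ neighbors of $\phi^{-1}(i)$ spoiled a pair $(v,F)$. A union bound over $i$, $F$ and these neighbors bounds the probability of failure by $t\,2^{m}2^{\Delta m}(\Delta\eps/\xi)^{\xi m/\Delta}$, which is less than $1$.
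\end{proof}

\paragraph{Clusters.}
Given $k$, $\Delta$ and $\delta$, take $\eps$ sufficiently small and apply Theorem~\ref{thm:reg} to the red graph of a large colored $K_N$. We call the indices $z\in[t]$ \emph{clusters}, put $m=\lceil N/t\rceil$, and write $\E$ and $\Prob$ for expectation and probability over a uniformly random cluster. Let $\rho(x,y)$ be the red density of $(V_x,V_y)$, rounded to $0$ if it is below $\delta$ and to $1$ if it is above $1-\delta$. Put $\beta=1-\rho$.

Clusters $x,y$ are \emph{red-adjacent} if $(V_x,V_y)$ is $\eps$-regular and $\rho(x,y)>0$, and \emph{blue-adjacent} if it is $\eps$-regular and $\beta(x,y)>0$. A pair may be adjacent in both colors, and every cluster is adjacent to itself in some color. A \emph{red $j$-clique} is a sequence of $j$ pairwise red-adjacent clusters, with repetition allowed. For a red $k$-clique $Q=(x_1,\dots,x_k)$ put $p_Q(z)=\prod_i\rho(x_i,z)$. For a blue one use $\beta$ instead.

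\begin{lemma}\label{lem:transfer}
For every red $k$-clique $Q$ of clusters there are a red $K_k$, with common red neighborhood $U$, and a function $w\ge0$ on the clusters such that $\E(p_Q-w)_+\le(k+2)\delta$ and $|U|\ge N\,\E w$. Moreover, $U$ contains a red copy of every graph of maximum degree at most $\Delta$ that has a homomorphism to the red graph of clusters sending at most $w(z)m$ vertices to each $z$.
\end{lemma}

\begin{proof}
We choose $v_i\in V_{x_i}\cap U^{i-1}$ in turn, where $U^i$ is the common red neighborhood of $v_1,\dots,v_i$. Call a choice of $v_i$ \emph{typical for $z$} if
\[
|U^i\cap V_z|\ge(d(V_{x_i},V_z)-\eps)|U^{i-1}\cap V_z|-\eps m .
\]
If $(V_{x_i},V_z)$ is regular, all but $\eps m$ vertices of $V_{x_i}$ are typical for $z$. Hence all but $(k\eps+\sqrt{2\eps})m$ of them are typical for $x_{i+1},\dots,x_k$ and for all but $\sqrt{2\eps}\,t$ clusters. By induction $|V_{x_i}\cap U^{i-1}|\ge(\delta/2)^km$, so such a choice exists. Now put $U=U^k$ and $w(z)=(|U\cap V_z|/m-\delta)_+$, and apply Lemma~\ref{lem:emb}.
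\end{proof}

\paragraph{Templates.}
A \emph{template} is a finite set $\Omega$ of \emph{points}, with a positive measure $\mu$ and symmetric functions $\rho,\beta:\Omega^2\to[0,1]$ such that $\rho+\beta=1$. Its \emph{mass} is $\mu(\Omega)$. Adjacency, cliques and $p_Q$ are defined as for clusters, with every pair counted as regular. We fix a partition $\Omega=R\cup B$ in which each point of $R$ is red-adjacent to itself and each point of $B$ is blue-adjacent to itself. We put $d_\rho(x,X)=\int_X\rho(x,y)\,d\mu(y)$ and define $d_\beta$ likewise.

Let $H$ have order $h$, chromatic number $s\ge2$ and surplus $\sigma$. Put
\[
\eta=\frac\sigma h,\qquad \zeta=\frac{1-\eta}{s-1},\qquad\text{so that}\qquad \eta\le\frac1s\le\zeta\le\frac1{s-1}.
\]
Let $\e_z$ be the unit mass at $z$. A \emph{red tile} is a measure $\eta\e_{z_1}+\zeta(\e_{z_2}+\dots+\e_{z_s})$, where $(z_1,\dots,z_s)$ is a red clique. A \emph{red tiling} of a measure $\pi$ is a nonnegative combination of red tiles that is at most $\pi$. A \emph{red cover} is a function $g:\Omega\to[0,1/\eta]$ whose integral over every red tile is at least $1$. By linear programming duality, the largest mass of a red tiling of $\pi$ equals the least value of $\int g\,d\pi$ over red covers $g$.

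Averaging over cyclic shifts shows that $\frac1s\sum_i\e_{z_i}$ is a combination of tiles. So every red cover satisfies
\begin{equation}\label{eq:cover}
g(z_1)+\dots+g(z_s)\ge s\quad\text{for each red $s$-clique},
\end{equation}
and in particular $g\ge1$ on $R$. A template is \emph{$(k,H)$-free} if, for every monochromatic $k$-clique $Q$, the measure $p_Q\mu$ has no tiling in the color of $Q$ of mass more than $1$. For $k=1$, every point is a clique in both colors.

\begin{lemma}\label{lem:greedy}
Fix a color, a measure $\pi$, a function $g\ge0$ and a set $X\subseteq\Omega$. Suppose that each point of $X$ is adjacent to all of $X$ apart from a set of $\pi$-measure at most $\theta$. If $\pi(X)>(j-1)\theta$, then $X$ contains a clique $(z_1,\dots,z_j)$ with
\[
\int_Xg\,d\pi\ge\theta\sum_{i<j}g(z_i)+\big(\pi(X)-(j-1)\theta\big)g(z_j).
\]
If $g$ is a cover in this color and $\pi(X)\ge s\theta>0$, then $\int_Xg\,d\pi\ge\pi(X)$.
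\end{lemma}

\begin{proof}
Let $X_1=X$, let $z_i$ minimize $g$ on $X_i$, and let $X_{i+1}$ be the set of points of $X_i$ adjacent to $z_i$. Then $\pi(X_i)\ge\pi(X)-(i-1)\theta$ and $g(z_i)$ is nondecreasing in $i$. With $g(z_0):=0$ we have $g\ge\sum_{i\le j}(g(z_i)-g(z_{i-1}))1_{X_i}$, and integrating gives the first statement. For the second take $j=s$ and use \eqref{eq:cover}, which also gives $g(z_s)\ge1$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:fan} and \ref{lem:book}}\label{sec:lem}

\noindent{\bf Proof of Lemma \ref{lem:fan}.}
Throughout, $s$ is larger than a suitable absolute constant. The number $c(H)/h$ is the larger root of $(\Lambda-1)(\Lambda-s)=s\eta^2$. Suppose that a $(1,H)$-free template has larger mass $s+\lambda$. Then $\lambda>0$ and
\begin{equation}\label{eq:lambda}
\lambda^2+(s-1)\lambda>s\eta^2,\qquad\text{and hence}\qquad\lambda>\eta^2 .
\end{equation}
For $x\in\Omega$ let $\pi_x=\beta(x,\cdot)\mu$, and fix a blue cover $g_x$ with $\int g_x\,d\pi_x\le1$. Since red covers are at least $1$ on $R$ and blue covers are at least $1$ on $B$,
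\begin{equation}\label{eq:deg}
d_\rho(x,R)\le1\quad\text{and}\quad d_\beta(x,B)\le1\qquad\text{for all }x\in\Omega .
\end{equation}
In particular, every point is blue-adjacent to all of $R$ apart from a set of measure at most $1$. By symmetry we assume $\mu(R)\ge\mu(B)$. We first find the rough structure of the template.

\begin{claim}\label{cl:cores}
We have $\mu(B)=O(1/s)$. There are disjoint sets $S_1,\dots,S_s\subseteq R$, each of measure at most $1$, such that $\beta=0$ on every $S_i\times S_i$ and $q:=\sum_i(1-\mu(S_i))=O(1/s)$.
\end{claim}

\begin{proof}
Integrating $\rho+\beta$ over $R\times B$ and using \eqref{eq:deg} gives $\mu(R)\mu(B)\le\mu(R)+\mu(B)$. So $\mu(B)\le2$ and $\mu(R)\ge s-2$. Suppose $B\neq\emptyset$. By \eqref{eq:deg} and averaging, some $x\in R$ has $d_\rho(x,B)\le\mu(B)/\mu(R)$, so $\pi_x(B)\ge\mu(B)/2$. Let $y$ minimize $g_x$ on $B$. The points of $R$ blue-adjacent to $y$ have $\pi_x$-measure at least $s-4$. By Lemma~\ref{lem:greedy} with $\theta=1$, they contain a blue $(s-4)$-clique on which $g_x$ sums to at most $1$. Adding four copies of $y$ and using \eqref{eq:cover} gives $g_x(y)\ge(s-1)/4$. Hence $\mu(B)\le8/(s-1)$.

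Now let $x$ be any point, and let $X$ be the set of its blue neighbors in $R$. Then $\pi_x(X)\ge s-1-O(1/s)$. Lemma~\ref{lem:greedy} gives a blue clique $(z_1,\dots,z_{s-1})$ in $X$ on which $g_x$ sums to at most $2$. Let $Z_i$ be the set of points of $X$ not blue-adjacent to $z_i$, so that $\mu(Z_i)\le1$. Let $F=\{g_x\ge s/4\}$, so that $\pi_x(F)\le4/s$. By \eqref{eq:cover}, the sets $Z_i$ cover $X\setminus F$. Therefore the points lying in two or more of them have $\pi_x$-measure $O(1/s)$.

Let $Z_i'$ be the set of points of $Z_i\setminus F$ that lie in no other $Z_j$. Then $\sum_i(1-\mu(Z_i'))=O(1/s)$. Two blue-adjacent points of $Z_i'$, equal or not, would form with the $z_j$, $j\ne i$, a blue $s$-clique violating \eqref{eq:cover}. (This step is in the spirit of \cite{AES}.) So $\beta=0$ on $Z_i'\times Z_i'$.

Take $S_1=Z_1'$ and repeat the argument with $x$ replaced by a point of $S_1$. The resulting $s-1$ sets are disjoint from $S_1$, and we call them $S_2,\dots,S_s$.
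\end{proof}

By \eqref{eq:deg}, each $z\in S_l$ has $d_\rho(z,R\setminus S_l)\le1-\mu(S_l)$. Consequently:
\begin{equation}\label{eq:ext}
\parbox{0.8\textwidth}{\it if at most one point is chosen from each $S_l$ with $l\ne j$, then all of $S_j$ apart from a set of measure at most $q$ is blue-adjacent to every chosen point.}
\end{equation}
Every point $x$ has $d_\beta(x,S_i)\le q+2/s$ for some $i$. Otherwise \eqref{eq:ext} lets us choose in turn pairwise blue-adjacent points $w_l\in S_l$ with $g_x(w_l)\le\frac s2\int_{S_l}g_x\,d\pi_x$, which contradicts \eqref{eq:cover}. Assigning each point to such an index gives a partition $\Omega=P_1\cup\dots\cup P_s$ with $S_i\subseteq P_i$. By \eqref{eq:deg} and Claim~\ref{cl:cores},
\begin{equation}\label{eq:cross}
d_\rho(x,\Omega\setminus P_i)=O(1/s)\qquad\text{for all }x\in P_i .
\end{equation}
Put $\lambda_i=\mu(P_i)-1$, so that $\sum_i\lambda_i=\lambda$.

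A \emph{link} in $P_j$ is a measure $\eta\e_z+\zeta\e_{z'}$, where $z,z'\in P_j$ are blue-adjacent and possibly equal.

\begin{claim}\label{cl:partial}
Let $x\in P_i$. Consider a nonnegative combination of links in the parts $P_j$ with $j\ne i$ and of measures $\eta\e_z$ with $z\in P_i$. If it is at most $\pi_x$, then its coefficients sum to at most $1$.
\end{claim}

\begin{proof}
Otherwise we may scale the coefficients so that their sum $M$ lies in $(1,2]$. Let $\pi'$ be the unused part of $\pi_x$. Then $\pi'(S_l)\ge1-O(1/s)$ for $l\ne i$. Extend each term to a blue tile by adding one point from each $S_l$ with $l\ne i$, except that a link in $P_j$ takes no point from $S_j$. Choose these points in turn, with probability proportional to $\pi'$ among those blue-adjacent to all earlier points of the tile. By \eqref{eq:ext} and \eqref{eq:cross}, each choice is made from a set of $\pi'$-measure at least $1/2$. The expected additional load is thus at most $2M\zeta\pi'\le\pi'$. Taking expectations gives a blue tiling of $\pi_x$ of mass $M>1$, a contradiction.
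\end{proof}

A \emph{matching} in $P_j$ is a nonnegative combination of links in $P_j$ that is at most $\mu$. Its \emph{value} is $\eta$ times the sum of its coefficients. Let $\nu_j$ be the largest value and put $\nu=\sum_j\nu_j$. Fix an optimal matching in each part. A link on two distinct points of $B$ is a convex combination of two links supported on single points, so we may assume that no such link is used. Let $\omega(z)$ be $\eta$ times the total coefficient of the links that involve $z$. Then
\[
\omega\le\mu,\qquad\omega(P_j)\le2\nu_j,\qquad\omega(B\cap P_j)\le\nu_j .
\]

For $x\in P_i$ put $\ell(x)=\int_{\Omega\setminus P_i}\rho(x,z)\,d\omega(z)$. Given $a\in[0,1]$, multiply the coefficient of each link on $z,z'$ outside $P_i$ by $a\min\{\beta(x,z),\beta(x,z')\}$, and add the restriction of $\pi_x$ to $P_i$. The minimum is at least $1-\sum_{y\in\{z,z'\}}\rho(x,y)$, so Claim~\ref{cl:partial} gives
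\begin{equation}\label{eq:star}
d_\beta(x,P_i)+a(\nu-\nu_i)\le\eta+a\,\ell(x)\qquad(x\in P_i,\ 0\le a\le1).
\end{equation}

Taking $a=0$ shows that $d_\beta(x,P_i)\le\eta\le1/s$. Thus each point of $P_i$ is red-adjacent to all of $P_i$ apart from a set of measure at most $1/s$. The last statement of Lemma~\ref{lem:greedy}, applied in red to $\rho(x,\cdot)\mu$ on $P_i$, now shows that $d_\rho(x,P_i)\le1$. Hence
\begin{equation}\label{eq:inside}
\lambda_i\le d_\beta(x,P_i)\le\eta\qquad(x\in P_i).
\end{equation}
Next take $a=1$ in \eqref{eq:star} and average over $x\in P_i$. By \eqref{eq:cross}, the average of $\ell(x)$ is $O(1/s)(\nu-\nu_i)$. So $\nu-\nu_i\le(1+O(1/s))\eta$ for every $i$, and summing over $i$ gives
\begin{equation}\label{eq:nu}
\nu\le(1+O(1/s))\eta .
\end{equation}

Define
\[
f(\tau)=\frac{\tau(1+\tau)}{\eta+\tau}=\tau+\frac{(1-\eta)\tau}{\eta+\tau}\quad(\tau\ge0),\qquad\kappa=\frac{\eta}{\eta+\zeta}\ge\frac{(s-1)\eta}2 .
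\]

\begin{claim}\label{cl:match}
For each $j$ we have $\nu_j\ge f((\lambda_j)_+)$. There is a set $I_j\subseteq P_j\cap R$ with $\beta=0$ on $I_j\times I_j$ and $\mu(P_j\setminus I_j)\le\nu_j/\kappa$.
\end{claim}

\begin{proof}
By duality there is $p:P_j\to[0,\infty)$ with $\int p\,d\mu=\nu_j$ and $\eta p(z)+\zeta p(z')\ge\eta$ for all blue-adjacent $z,z'\in P_j$. Choose $\tau\in(0,\kappa)$ uniformly at random. Let $I=\{p<\tau\}$ and $T=\{p>1-\zeta\tau/\eta\}$, and let $D$ be the rest of $P_j$. The sets $I$ and $T$ are disjoint, and all blue neighbors of $I$ in $P_j$ lie in $T$. At each point the expectation of $1_T+\kappa1_D$ is $\min\{p,1\}$. So for some $\tau$ we have $\mu(T)+\kappa\mu(D)\le\nu_j$, and we take $I_j=I$.

If $\lambda_j>0$, then \eqref{eq:inside} gives $\lambda_j\mu(I)\le\eta\mu(T)$. Hence
\[
\nu_j\ge\min\Big\{\frac{\lambda_j}{\eta+\lambda_j},\kappa\Big\}(1+\lambda_j).
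\]
Since $\nu_j<\kappa$ by \eqref{eq:nu}, it follows that $\nu_j\ge f(\lambda_j)$.
\end{proof}

Claim~\ref{cl:match} gives $(\lambda_j)_+\le\eta\nu_j/(1-\nu_j)$. With \eqref{eq:nu} this yields $\sum_j(\lambda_j)_+\le(1+O(1/s))\eta^2$. As $\sum_j\lambda_j>\eta^2$, we obtain
\begin{equation}\label{eq:neg}
\lambda_j\ge-O(s^{-3})\qquad\text{for all }j .
\end{equation}
We now remove the error term $\ell(x)$ from \eqref{eq:star}.

\begin{claim}\label{cl:exact}
For every $i$ we have $\lambda_i+\nu-\nu_i\le\eta$.
\end{claim}

\begin{proof}
It suffices to treat the index $i$ that minimizes $\nu_i-\lambda_i$. For this index $\nu_i-\lambda_i\le2\eta/s$. Since $\lambda_i\le\nu_i/2$, we get $\nu_i\le4\eta/s$. Write $I=I_i$. By Claim~\ref{cl:match} and \eqref{eq:neg},
\[
\mu(B\cap P_i)\le\mu(P_i\setminus I)=O(s^{-2}),\qquad\mu(I)\ge1-O(s^{-2}).
\]
Suppose the claim fails. As $\lambda_i\le\eta$, we can choose $a\in[0,1]$ with $\eta<\lambda_i+a(\nu-\nu_i)\le\eta+s^{-3}$. Let $\omega'$ be the restriction of $a\omega$ to $\Omega\setminus P_i$. Then
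\[
\omega'(B)\le a(\nu-\nu_i)\le\frac1s+O(s^{-3})\le\frac{\mu(I)}{s-1}.
\]
Let $Y$ be the set of $y\in B\setminus P_i$ with $d_\rho(y,I)>0$. Averaging over $I$, we find $x\in I$ with
\begin{equation}\label{eq:choice}
\int_Y\frac{\rho(x,y)}{d_\rho(y,I)}\,d\omega'(y)\le\frac{\omega'(B)}{\mu(I)}\le\frac1{s-1}.
\end{equation}
Consider the measure $\pi=\rho(x,\cdot)(\mu|_{P_i}+\omega')$. It is at most $\rho(x,\cdot)\mu$, and it equals $\mu$ on $I$. By \eqref{eq:star}, its mass is at least $1+\lambda_i+a(\nu-\nu_i)-\eta>1$. We obtain a contradiction by tiling all of $\pi$ in red.

We use the uniform measures on red cliques $(y,w,\dots,w)$ with $y\in B$ and $w\in I$. First cover the whole mass of each $y\in Y$, distributing its partner $w$ over $I$ in proportion to $\rho(y,\cdot)\mu$. By \eqref{eq:choice}, the load on $I$ is at most $\mu$. Its total mass is at most $\max_{y\in Y}d_\rho(y,I)$, which is $O(1/s)$ by \eqref{eq:cross}.

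Let $\pi'$ be what remains on $I$. By \eqref{eq:inside}, each $y\in B\cap P_i$ is red-adjacent to a subset of $I$ of $\pi'$-measure at least $1/2$. Cover $y$ with partners distributed over this subset in proportion to $\pi'$. The load is at most $2(s-1)\mu(B\cap P_i)\pi'\le\pi'$. The rest of $\pi$ is supported on $R$, where every $\e_z$ is a red tile.
\end{proof}

Finally, let $\lambda_i$ be the smallest of $\lambda_1,\dots,\lambda_s$. By Claims~\ref{cl:match} and~\ref{cl:exact},
\[
A:=\lambda_i+\sum_{j\ne i}f((\lambda_j)_+)\le\eta .
\]
The function $f$ is concave, with $f(0)=0$ and $f'\ge1$. If $\lambda_i\le0$, then $A\ge\lambda_i+f(\lambda-\lambda_i)\ge f(\lambda)$. If $\lambda_i=\tau>0$, then
\[
A\ge\tau+(s-2)f(\tau)+f(\lambda-(s-1)\tau),
\]
and the right side is concave in $\tau\in[0,\lambda/s]$. In both cases
\[
A\ge\min\{f(\lambda),\ \lambda/s+(s-1)f(\lambda/s)\}.
\]
The second term exceeds $\eta$ exactly when $\lambda^2+(s-1)\lambda>s\eta^2$. The first exceeds $\eta$ exactly when $\lambda^2+(1-\eta)\lambda>\eta^2$, which also follows from \eqref{eq:lambda} because $\eta\le1/s$. Thus $A>\eta$, a contradiction. \qed

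\bigskip
\noindent{\bf Proof of Lemma \ref{lem:book}.}
Consider a $(k,H)$-free template of mass more than $2^k$. For $x\in R$ let $Z(x)=\{z:\rho(x,z)=1\}$, and for $x\in B$ let $Z(x)=\{z:\beta(x,z)=1\}$. The clique $Q=(x,\dots,x)$ has $p_Q=1$ on $Z(x)$. So $Z(x)$ meets the class, $R$ or $B$, that contains $x$ in measure at most $1$. By the last statement of Lemma~\ref{lem:greedy} with $\theta=1$, it meets the other class in measure at most $s$.

Put $\tau=k2^{1-k}\le1/(3s)$. We may assume $\mu(R)>2^{k-1}\ge k-1$, and then a blue clique $Q_0=(x_1,\dots,x_k)$ can be found greedily in $R$. Let $Q_i$ be the red clique $(x_i,\dots,x_i)$. By Lemma~\ref{lem:ineq}, at every point
\[
\min\{p_{Q_0},\tau\}+\frac1k\sum_{i=1}^k\min\{p_{Q_i},\tau\}\ge2^{1-k},
\]
since the inequality is trivial when one of the minima equals $\tau$. Hence for some $Q\in\{Q_0,\dots,Q_k\}$, the measure $\pi=\min\{p_Q,\tau\}\mu$ has mass more than $1$. The rest of the proof is symmetric in the colors, so suppose that $Q$ is red. It suffices to show that $\int(g-1)\,d\pi\ge0$ for every red cover $g$.

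Run the procedure in the proof of Lemma~\ref{lem:greedy} in red, starting from $X_1=B$. Stop when $X_s$ has been defined or some $X_i$ is empty; in the latter case put $X_s=\emptyset$. Let $z_1,\dots,z_j$ be those chosen points that have $g<1$. Thus $j\le s-1$. Put $D=\sum_{i\le j}(1-g(z_i))$.

Each $z\in X_s$ satisfies $g(z)\ge g(z_i)$ for all $i<s$, so \eqref{eq:cover} gives $g(z)\ge1+D/s$. Each set $X_i\setminus X_{i+1}$ has $\pi$-measure at most $\tau$, and $g\ge g(z_i)$ on it. Therefore
\[
\int_B(g-1)\,d\pi\ge\frac Ds(\pi(B)-s\tau)-\tau D .
\]
For $z\in R$, take those of $z_1,\dots,z_j$ that are red-adjacent to $z$ and complete them to an $s$-clique with copies of $z$. By \eqref{eq:cover}, $g(z)-1\ge\frac1s\sum(1-g(z_i))$, summed over these points. Since $\pi(Z(z_i)\cap R)\le s\tau$, we get
\[
\int_R(g-1)\,d\pi\ge\frac Ds(\pi(R)-s\tau).
\]
Adding the two bounds gives $\int(g-1)\,d\pi\ge\frac Ds(\pi(\Omega)-3s\tau)\ge0$. \qed

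\section{Proofs of Theorems \ref{thm:fan} and \ref{thm:book}}\label{sec:thm}

\subsection{Lower bounds}

If $G$ has $n$ vertices, then $K_k+G$ contains $B_n^{(k)}$. So a random coloring gives $r(K_k+G)\ge(2^k-o(1))n$, as in \cite{EFRS,Thomason}. Next, take $k+s-1$ disjoint red cliques of order $hn$ and color all other edges blue. As $K_k+nH$ is connected and has chromatic number $k+s$, this shows that $r(K_k+nH)>(k+s-1)hn$. These two colorings give the lower bounds and the last assertion in Theorem~\ref{thm:book}.

For Theorem~\ref{thm:fan} we extend the four-part structure that is extremal for fans \cite{DW,MW}. Let $\tau\in(0,\eta)$ be the positive root of $s\tau^2+(s-1)\tau=\eta^2$, and put
\[
y=\frac{\eta-\tau}{s-1},\qquad x=1+\tau-y\ge1-\eta\ge\eta .
\]
Then $\eta y=\tau x$ and $s(x+y)=c(H)/h$. Fix $\gamma>0$ and let $M=(1-\gamma)hn$. Take disjoint sets $X_1,\dots,X_s$ of size $\lfloor xM\rfloor$ and $Y_1,\dots,Y_s$ of size $\lfloor yM\rfloor$. Make each $X_i$ a red clique, and make $Y=\bigcup_iY_i$ a red clique. Color each edge between $X_i$ and $Y_i$ blue with probability $\eta/x=\tau/y$ and red otherwise, independently. Color all remaining edges blue. By Chernoff's bound, we can fix an outcome in which all degrees between $X_i$ and $Y_i$ are within $o(n)$ of their expectations.

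Up to $o(n)$, a vertex of $X_i$ has red degree $(x+y-\tau)M=M$, and a vertex of $Y_i$ has red degree $(sy+x-\eta)M=M$. Hence there is no red $K_1+nH$.

The blue neighborhood of a vertex of $X_i\cup Y_i$ consists of the $s-1$ red cliques $X_j$ with $j\ne i$ and one further red clique. For a vertex of $X_i$, this clique lies in $Y$ and has size $((s-1)y+\tau)M+o(n)=\eta M+o(n)$. For a vertex of $Y_i$, it lies in $X_i$ and has size $\eta M+o(n)$. Every blue copy of $H$ in the neighborhood uses at least $\sigma$ vertices of this clique, which has fewer than $\sigma n$ vertices. So there is no blue $K_1+nH$ either. As $\gamma$ is arbitrary, $r(K_1+nH)\ge(c(H)-o(1))n$.

\subsection{Upper bounds for $K_k+nH$}

The upper bounds in Theorems~\ref{thm:fan} and~\ref{thm:book}(ii) follow from Lemmas~\ref{lem:fan} and~\ref{lem:book} and the next lemma.

\begin{lemma}
If no $(k,H)$-free template has mass $\Lambda>0$, then $r(K_k+nH)\le(\Lambda+o(1))hn$.
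\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$. Let $n$ be large and $N=\lceil(1+3\gamma)\Lambda hn\rceil$, and suppose that a coloring of $K_N$ has no monochromatic $K_k+nH$. Choose $M$ large and $\delta$ small in terms of $\gamma,\Lambda,k,H$. Form the clusters with $\Delta=h$ and $\eps<1/(2M^2)$. Tiles and covers on the clusters are defined as in a template, using adjacency of clusters.

A tile, multiplied by $(s-1)h$, is the image of $(s-1)H$ under a homomorphism. To see this, send a color class of size $\sigma$ in each copy to $z_1$, and rotate the other classes through $z_2,\dots,z_s$. Let $Q$ be a monochromatic $k$-clique of clusters and let $w$ be given by Lemma~\ref{lem:transfer}. The measure $z\mapsto w(z)m/(hn)$ has no tiling of mass $1+\gamma$ in the color of $Q$, since rounding down the coefficients would then give a monochromatic $K_k+nH$. By duality there is a cover $g_Q$ in this color with
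\[
\Lambda\,\E[g_Qp_Q]\le\frac{1+\gamma}{1+3\gamma}+\frac{\Lambda(k+2)\delta}{\eta}\le1-\frac\gamma4 .
\]

Sample $M$ clusters independently and uniformly, and give each sample weight $\Lambda/M$. With probability at least $1/2$, all pairs of samples are regular. Fix a color and a $k$-tuple of sample positions, and condition on the clusters in these positions forming a clique $Q$ of that color. By Hoeffding's inequality, the weighted sum of $g_Qp_Q$ over the sample exceeds $1$ with probability at most $e^{-cM}$, where $c=c(\gamma,\Lambda,\eta)>0$. Since $2M^ke^{-cM}<1/2$, some sample is a $(k,H)$-free template of mass $\Lambda$, a contradiction.
\end{proof}

\subsection{Upper bound for graphs of bounded degree}

We prove Theorem~\ref{thm:book}(i). Taking $C$ large, we may assume that $k$ exceeds any absolute constant. We need a form of Lemma~\ref{lem:ineq} in which the $k$th power is replaced by a much flatter function. For $u\in[-1,1]$ let
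\[
\psi(u)=\begin{cases}(1+ku+4ku^2)_+&\text{if }u\ge-1/8,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:psi}
For large $k$ we have $1+ku\le\psi(u)\le\min\{(1+u)^k,6k\}$. Moreover, for $u_1,\dots,u_k\in[-1,1]$,
\[
\min\Big\{\prod_i(1-u_i),3\Big\}+\frac1k\sum_i\psi(u_i)\ge2+\min\Big\{1,\frac12\sum_iu_i^2\Big\}.
\]
\end{lemma}

\begin{proof}
The bounds $1+ku\le\psi(u)\le6k$ are clear. For $u\le-2/k$ we have $\psi(u)=0$. For $u\ge-2/k$, Taylor's theorem gives $(1+u)^k\ge1+ku+e^{-2}\binom k2u^2\ge1+ku+4ku^2$. So $\psi(u)\le(1+u)^k$.

Put $p=\prod_i(1-u_i)$. If $p\ge3$ or some $u_i>3/4$, then the left side of the last inequality is at least $3$. For $u\le3/4$ we have
\[
\psi(u)\ge1-k\log(1-u)+ku^2/2 .
\]
On $[-1/8,3/4]$ this follows from $-\log(1-u)\le u+2u^2$. For $u<-1/8$ the right side is at most $1-k|u|(\log2-1/2)<0$. So in the remaining case the left side is at least $p+1-\log p+\frac12\sum_iu_i^2$, and $p-\log p\ge1$.
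\end{proof}

Fix $\gamma\in(0,1/2)$. Let $n$ be large and $N=\lceil(1+\gamma)2^kn\rceil$, and suppose that a coloring of $K_N$ has no monochromatic $K_k+G$. Form the clusters, with $\delta$ small in terms of $\gamma$ and $k$, and with $\eps\le2^{-k}$. Partition them into $R$ and $B$ according to a color in which they are adjacent to themselves. Write $u_x(z)=2\rho(x,z)-1$ and $P_Q=2^kp_Q$. Thus $P_Q=\prod_i(1+u_{x_i})$ for a red $k$-clique $Q=(x_1,\dots,x_k)$, and $P_Q=\prod_i(1-u_{x_i})$ for a blue one. Put $L=\exp(k^{1/4})$.

\begin{claim}\label{cl:two}
Let $Q$ be a monochromatic $k$-clique of clusters, and let $D(z)$ be the set of clusters not adjacent to $z$ in the color of $Q$.
\begin{itemize}
\item[(a)] $\E P_Q\le L$.
\item[(b)] If $0\le F\le P_Q$, and $\E[F1_{D(z)}]\le1/(4\Delta)$ for all $z$ with $F(z)>0$, then $\E F<1$.
\end{itemize}
\end{claim}

\begin{proof}
Take $U$ and $w$ from Lemma~\ref{lem:transfer}. If (a) fails, then $|U|\ge(L-1)n$. By Lemma~\ref{lem:off} and $k\ge C\Delta^6$, this is at least $r(G,K_k+G)$, a contradiction.

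For (b), suppose that $\E F\ge1$. Give each cluster $z$ exactly $\lfloor\min\{2^{-k}F(z),w(z)\}m\rfloor$ slots. There are at least $n$ slots in all. For each slot, fewer than $n/(2\Delta)$ slots belong to clusters not adjacent to its own. By Theorem~\ref{thm:SS}, the vertices of $G$ can be put into distinct slots so that edges join adjacent clusters. Lemma~\ref{lem:transfer} then gives a monochromatic $K_k+G$.
\end{proof}

Let $x\in R$ and $\alpha=3k^{-3/4}$. Part (a) for the red clique $(x,\dots,x)$ gives
\begin{equation}\label{eq:tail}
\Prob(u_x>\alpha)\le L(1+\alpha)^{-k}\le1/L,\qquad\Prob(u_x=1)\le L2^{-k}.
\end{equation}
So $x$ is blue-adjacent to all but a $2^{-0.9k}$ fraction of the clusters. Hence every subset of $R$ of probability more than $k2^{-0.9k}$ contains a blue $k$-clique. The same statements hold for $B$ with the colors exchanged.

Call $x\in R$ \emph{bad} if $\Prob(u_x=-1)\ge k^{-1/2}$, and call $x\in B$ \emph{bad} if $\Prob(u_x=1)\ge k^{-1/2}$. In each color, a cluster that is not bad is adjacent to all but a $2k^{-1/2}$ fraction of the clusters.

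Bad clusters are rare. Suppose that $Q=(x_1,\dots,x_k)$ is a blue clique of bad clusters in $R$. By \eqref{eq:tail}, the event $E$ that $u_{x_i}\le\alpha$ for all $i$ has probability at least $1-k/L$. On $E$ we have $\log(1-u_{x_i})\ge-2\alpha+(\log2)1_{\{u_{x_i}=-1\}}$. Jensen's inequality on $E$ gives
\[
\E P_Q\ge\tfrac12\exp\big(-2\alpha k+k(k^{-1/2}-k/L)\log2\big)>L,
\]
contrary to (a). The same applies to $B$. Therefore $\Prob(\text{bad})\le2k2^{-0.9k}$, and
\[
\xi:=6k\,\Prob(\text{bad})\le2^{-0.8k}.
\]

Call a function $F$ \emph{tame} if $0\le F\le\min\{P_Q,6k\}$ for some monochromatic $k$-clique $Q$ and $\Prob(F>k^{1/3})\le1/L$. If $z$ is not bad, then
\[
\E[F1_{D(z)}]\le2k^{-1/6}+6k/L\le1/(4\Delta).
\]
Applying (b) to the restriction of $F$ to the clusters that are not bad, we obtain
\begin{equation}\label{eq:tame}
\E F<1+\xi\qquad\text{for every tame }F .
\end{equation}
Every function $\min\{P_Q,3\}$ is tame. By Lemma~\ref{lem:psi} and \eqref{eq:tail}, so is $\psi(u_x)$ for $x\in R$, and likewise $\psi(-u_x)$ for $x\in B$.

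Let $(x_1,\dots,x_k)$ be any blue clique in $R$ or any red clique in $B$. There is at least one such clique. Lemma~\ref{lem:psi} and \eqref{eq:tame} give
\[
\E\min\Big\{1,\frac12\sum_iu_{x_i}^2\Big\}<2\xi .
\]
This has two consequences. First, $\xi>0$, so there is a bad cluster $v$, and by symmetry we assume $v\in R$. Second, every member $x$ of such a clique satisfies $\E|u_x|\le2\sqrt\xi\le2^{-0.3k}$.

The clusters blue-adjacent to $v$ form a set of probability at least $k^{-1/2}/2$. This set contains a blue $k$-clique in $R$ or a red $k$-clique in $B$. Take $k-1$ members of the former, or $k-1$ copies of one member of the latter. In either case we get a blue clique $Q=(v,y_1,\dots,y_{k-1})$ with $\E|u_{y_i}|\le2^{-0.3k}$ for all $i$. Now
\[
\min\{P_Q,3\}\ge(1-u_v)\prod_i(1-|u_{y_i}|)\ge1-u_v-2\sum_i|u_{y_i}| ,
\]
so \eqref{eq:tame} gives $\E u_v\ge-3k2^{-0.3k}$. On the other hand, $\psi(u)\ge1+ku+(k-1)1_{\{u=-1\}}$. Since $v$ is bad,
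\[
\E\psi(u_v)\ge1-3k^22^{-0.3k}+(k-1)k^{-1/2}>1+\xi .
\]
This contradicts \eqref{eq:tame}. Hence $r(K_k+G)\le\lceil(1+\gamma)2^kn\rceil$ for all large $n$. None of the constants depended on $G$, so the proof is complete. \qed

\section{Concluding remarks}\label{sec:last}

We have not proved the upper bound in Theorem~\ref{thm:fan} for graphs of small chromatic number, and we made no attempt to optimize $s_0$. The agreement with the known values for stars and fans suggests that no restriction is needed.

\begin{conjecture}
For every graph $H$, $r(K_1+nH)=(c(H)+o(1))n$.
\end{conjecture}

The first open case among cliques is $H=K_3$, where Theorem~\ref{thm:fan} gives the lower bound $(6+2\sqrt3-o(1))n$. The proof for $K_2$ in \cite{MW} indicates that small chromatic numbers may need a finer analysis of colorings that have large cliques in both colors.

In Theorem~\ref{thm:book}(ii), the two ranges of $k$ are separated by $\log_2\log_2\chi(H)+O(1)$ values. It would be interesting to know whether the random bound is tight whenever $\chi(K_k+nH)\le2^k$. In particular, is $r(K_2+nK_2)=(8+o(1))n$? In Theorem~\ref{thm:book}(i), the least admissible $k$ lies between $c\Delta$ and $C\Delta^6$. A linear upper bound would imply that $r(G)\le2^{O(\Delta)}n$ for all large $n$-vertex graphs of maximum degree $\Delta$, matching the lower bound of \cite{GRR}.

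\end{document}
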